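\documentclass[12pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Rmax{\R_{\max}}
\def\digr{{\mathcal G}}
\def\crit{{\mathcal G}^c}
\def\cH{{\mathcal H}}
\def\cK{{\mathcal K}}
\def\thr{{\mathcal T}}
\def\wiel{\operatorname{Wi}}
\def\DM{\operatorname{DM}}
\def\sch{\operatorname{Sch}}
\def\kim{\operatorname{Kim}}
\def\rem{\operatorname{rem}}
\def\girth{\hat{g}}
\def\bnacht{B_{\operatorname{N}}}
\def\bharg{B_{\operatorname{HA}}}
\def\bct{B_{\operatorname{CT}}}

\begin{document}

\begin{frontmatter}

\title{A short proof of the Schwarz and Kim bounds for weak CSR expansions of tropical matrix powers}
\author{Claude}
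\date{Autonomous unpublished manuscript}

\begin{abstract}
Kennedy-Cochran-Patrick, Merlet, Nowak and Sergeev showed that the bounds of Schwarz and Kim on digraph exponents also bound the time $T_1$ from which the powers of an irreducible tropical matrix obey the weak CSR expansion, both in the Nachtigall scheme and in the Hartmann-Arguelles scheme. We give a short, self-contained proof. It rests on one statement about walks of prescribed length through a cycle of weight zero, proved by the pigeonhole principle. Applied to the given weights, this statement settles the first scheme. Applied again to truncated weights, it settles the second.

The same statement yields the other bounds on $T_1$ obtained by these authors, which concern the factor rank and the Cycle Threshold scheme. A $4\times4$ example shows that the factor rank bounds fail in the Hartmann-Arguelles scheme.
\end{abstract}

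\end{frontmatter}

\section{Introduction}

The tropical semiring is $\Rmax=\R\cup\{-\infty\}$ with the operations $a\oplus b=\max(a,b)$ and $a\otimes b=a+b$. Matrices over $\Rmax$ are added entrywise and multiplied by the rule $(AB)_{ij}=\max_k(a_{ik}+b_{kj})$. This paper concerns the powers $A^t$ of a matrix $A\in\Rmax^{d\times d}$, with $A^0$ the tropical identity matrix.

Cohen et al.~\cite{CDQV} proved that the powers of an irreducible matrix, normalized by its maximum cycle mean $\lambda(A)$, are eventually periodic. Bounds on the length of the transient were given by Hartmann and Arguelles~\cite{HA}, Akian, Gaubert and Walsh~\cite{AGW}, and Charron-Bost, F\"ugger and Nowak~\cite{CBFN}, among others. Starting from the CSR expansions of Sergeev and Schneider~\cite{SerSch}, Merlet, Nowak and Sergeev~\cite{wCSR} organized such bounds around the \emph{weak CSR expansion}
\begin{equation}\label{e:weak}
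A^t=\big(\lambda(A)^{\otimes t}\otimes CS^tR\big)\oplus B^t .
\end{equation}
Here the sequence $CS^tR$ is periodic, and $B$ results from setting some rows and columns of $A$ to $-\infty$, according to one of three schemes recalled in Section~\ref{ss:CSR}. The least $T\ge0$ such that \eqref{e:weak} holds for all $t\ge T$ is denoted by $T_1(A,B)$.

For the Nachtigall and Hartmann-Arguelles schemes, $T_1(A,B)$ was bounded in~\cite{wCSR} by the numbers of Wielandt~\cite{Wie} and of Dulmage and Mendelsohn~\cite{DM},
\[
\wiel(d)=\begin{cases}(d-1)^2+1,& d>1,\\ 0,& d=1,\end{cases}
\qquad \DM(\girth,d)=\girth(d-2)+d,
\]
where $\girth$ is the max-girth of the critical graph. Kennedy-Cochran-Patrick, Merlet, Nowak and Sergeev~\cite[Theorems 3.2 and 5.3]{KMNS} replaced these by the numbers of Schwarz~\cite{Sch} and Kim~\cite{Kim},
\begin{align*}
\sch(\gamma,d)&=\gamma\wiel\left(\lfloor d/\gamma\rfloor\right)+(d\rem\gamma),\\
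\kim(\gamma,\girth,d)&=\girth\left(\lfloor d/\gamma\rfloor-2\right)+d,
\end{align*}
where $\gamma$ is the cyclicity of the digraph of $A$ and $d\rem\gamma=d-\gamma\lfloor d/\gamma\rfloor$. Our aim is a simpler proof of this result, which is Theorem~\ref{th:main} below.

The proofs in~\cite{KMNS} build on those of~\cite{wCSR}. For the Nachtigall scheme, the Wielandt and Dulmage-Mendelsohn bounds on $T_1$ are applied to the diagonal blocks of $A^\gamma$. For the Hartmann-Arguelles scheme, three results of~\cite{wCSR} are needed: a bound on $T_1$ in terms of the cycle removal threshold, a general bound on that threshold, and a sharper bound for Hamiltonian cycles. The last two are each transferred to cyclicity $\gamma$, and the case $d<2\gamma$ is proved separately.

We use none of these results. Proposition~\ref{p:walk} turns a walk that meets a cycle $Z$ of weight zero into a walk of length exactly $t$ that is at least as heavy, and the theorem follows by applying it twice. There are two main simplifications. The first concerns a cycle $Z$ of the greatest possible length, the case in which Kim's bound does not imply Schwarz's. Instead of removing cycles from the walk and then repairing its connectivity, we close up each piece of the walk along $Z$. The Wielandt number is then exactly what forces the closed walks that we keep to meet a single walk along $Z$ (Lemma~\ref{l:schwarz}). The second concerns the Hartmann-Arguelles scheme. Truncating the weights makes the relevant component of the threshold graph critical, so that no further manipulation of walks is needed.

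The other ingredients are borrowed, although we prove them all. Proposition~\ref{p:walk} is a sharp form of a result of Hartmann and Arguelles~\cite[Theorem 4]{HA}, who required $t\ge d^2$ and who introduced the zero-sum argument of Lemma~\ref{l:zerosum} to the subject; see also the survey~\cite{NCB}. Lemma~\ref{l:kim} counts visits to nodes as in \cite[Proposition 9.5]{wCSR} and \cite[Proposition 4.12]{KMNS}. Working in a smallest cyclic class is an idea of \cite{Sch,Kim}, also used in \cite{CritCol,KMNS}; inequality~\eqref{e:class} only removes the usual case distinction on the size of that class. Choosing a threshold graph by the heaviest arc of a walk comes from \cite{HA,wCSR}. The only outside facts that we use are the existence of cyclic classes and the max-balancing theorem, which is needed to define the Hartmann-Arguelles scheme.

Sections~\ref{s:prel}--\ref{s:main} contain the whole proof of Theorem~\ref{th:main}. In Section~\ref{s:further} we deduce from Proposition~\ref{p:walk} the two other theorems of~\cite{KMNS} on $T_1(A,B)$. The bounds of~\cite{KMNS} on the time $T_2(A,B)$, after which the first term of \eqref{e:weak} dominates the second, are not treated here.

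\section{Preliminaries}\label{s:prel}

This section fixes the terminology, mostly that of~\cite{KMNS}, and translates the CSR term into the language of walks.

\subsection{Matrices, digraphs and walks}

The digraph $\digr(A)$ has nodes $1,\dots,d$ and an arc $(u,v)$ of weight $a_{uv}$ whenever $a_{uv}\ne-\infty$. The matrix $A$ is \emph{irreducible} if $\digr(A)$ is strongly connected. The length $l(W)\ge0$ of a walk $W$ is its number of arcs, and its weight $p(W)$ is the sum of their weights. Thus $(A^t)_{ij}$ is the greatest weight of a walk of length $t$ from $i$ to $j$. A \emph{path} is a walk with no repeated node, and a \emph{cycle} is a closed walk of positive length in which only the two ends coincide. Walks or subgraphs \emph{meet} if they share a node. A closed walk that meets $W$ can be \emph{inserted} into $W$ at a shared node; lengths and weights then add. We write $\equiv_\ell$ for congruence modulo $\ell$, and s.c.c.\ for strongly connected component. The \emph{cyclicity} of a strongly connected digraph is the greatest common divisor of its cycle lengths.

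\begin{lemma}\label{l:residue}
Let $\cK$ be a strongly connected subgraph of a weighted digraph, such that all closed walks of $\cK$ have weight $0$, and let $Z$ be a cycle of $\cK$. Suppose that a walk $W$ meets $\cK$ and that the cyclicity of $\cK$ divides $t-l(W)$. Then some walk $W'$ with the same ends and weight as $W$ contains all arcs of $Z$ and has $l(W')\equiv_{l(Z)}t$.
\end{lemma}

\begin{proof}
Insert into $W$ a closed walk of $\cK$ through all arcs of $\cK$. The difference between $t$ and the new length is still a multiple of the cyclicity, hence an integer combination of the cycle lengths of $\cK$. Modulo $l(Z)$ the coefficients can be taken nonnegative. Insert each cycle that many times.
\end{proof}

We always assume that $\digr(A)$ has a cycle. Then $\lambda(A)$ is the greatest mean $p(Z)/l(Z)$ of a cycle $Z$, and the \emph{critical graph} $\crit(A)$ is the union of the cycles attaining it. We call a cycle \emph{minimal} if it is a shortest cycle of some s.c.c.\ of $\crit(A)$. The \emph{max-girth} $\girth$ is the greatest length of a minimal cycle.

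If $\lambda(A)=0$, then no closed walk has positive weight, and the closed walks of $\crit(A)$ have weight $0$. Indeed, each critical arc has a return path of the opposite weight, so a negative closed walk of $\crit(A)$ would give a positive one.

\subsection{Cyclic classes}

A digraph is \emph{$\gamma$-cyclic} if its nodes are partitioned into \emph{classes} indexed by $\Z/\gamma\Z$ so that every arc leads from one class to the next. Every digraph is $1$-cyclic, and a strongly connected digraph of cyclicity $\gamma$ is $\gamma$-cyclic \cite[Section 3.4]{BR}. In a $\gamma$-cyclic digraph, $\gamma$ divides the length of every closed walk, and a cycle of length $\gamma h$ has exactly $h$ nodes in each class. If there are $d$ nodes and $n=\lfloor d/\gamma\rfloor$, all cycle lengths therefore lie in $\{\gamma,2\gamma,\dots,n\gamma\}$. For $\ell$ in this set, put
\[
\beta(\gamma,\ell,d)=\min\big(\sch(\gamma,d),\,\kim(\gamma,\ell,d)\big).
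\]
This is nondecreasing in $\ell$, clearly so if $n\ge2$ and vacuously if $n=1$.

\subsection{CSR terms and weak CSR expansions}\label{ss:CSR}

Let $\tilde A=(-\lambda(A))\otimes A$, let $\sigma$ be the least common multiple of the cyclicities of the s.c.c.'s of $\crit(A)$, and let $M=\bigoplus_{k\ge0}\tilde A^{\sigma k}$. The matrix $C$ retains the critical columns of $M$, the matrix $R$ retains its critical rows, and $S$ retains the entries of $\tilde A$ on critical arcs. All their other entries are $-\infty$. The next lemma is a form of the walk interpretation of $CS^tR$ from \cite{SerSch,wCSR}.

\begin{lemma}\label{l:CSR}
Let $\lambda(A)=0$ and $t\ge0$.
\begin{itemize}
\item[{\rm(i)}] A walk of length $t$ from $i$ to $j$ that meets $\crit(A)$ has weight at most $(CS^tR)_{ij}$.
\item[{\rm(ii)}] If $(CS^tR)_{ij}$ is finite, it is the weight of a walk $W$ from $i$ to $j$ that contains all arcs of some minimal cycle $Z$ and has $l(W)\equiv_{l(Z)}t$.
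\end{itemize}
\end{lemma}

\begin{proof}
By definition, $(CS^tR)_{ij}$ is the greatest weight of a walk $W_1W_2W_3$ from $i$ to $j$ such that $W_2$ is a walk of length $t$ in $\crit(A)$ and $\sigma$ divides $l(W_1)$ and $l(W_3)$.

(i) Insert a closed walk of $\crit(A)$ whose length is a multiple of $\sigma$ and at least $t+\sigma$. The inserted part contains a subwalk of length $t$ that starts at a time divisible by $\sigma$. Take it as $W_2$.

(ii) Apply Lemma~\ref{l:residue} to an optimal walk $W_1W_2W_3$ and the s.c.c.\ of $\crit(A)$ containing $W_2$.
\end{proof}

The matrix $B$ in \eqref{e:weak} is obtained from $A$ by setting to $-\infty$ the rows and columns indexed by the nodes of a subgraph $\cH\supseteq\crit(A)$. In the \emph{Nachtigall scheme}, $\cH=\crit(A)$ and we write $B=\bnacht$. The other two schemes, for irreducible $A$, use threshold graphs $\thr(\mu)$ with $\mu\le\lambda(A)$.
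\begin{enumerate}
\item \emph{Hartmann-Arguelles scheme}, $B=\bharg$. By~\cite{SchSch}, there is a diagonal matrix $D$ with finite diagonal and tropical inverse $D^-$ such that $D^-AD$ is \emph{max-balanced}: the heaviest arcs entering and leaving any set of nodes have equal weights. Equivalently, every arc is a lightest arc of some cycle. In particular, no entry of $D^-AD$ exceeds $\lambda(A)$, so its critical arcs have weight $\lambda(A)$. The graph $\thr(\mu)$ is formed by the arcs of weight at least $\mu$ in $D^-AD$.
\item \emph{Cycle Threshold scheme}, $B=\bct$. The graph $\thr(\mu)$ is the union of the cycles of mean at least $\mu$.
\end{enumerate}
In both, $\mu_0$ is the greatest $\mu\le\lambda(A)$ for which some s.c.c.\ of $\thr(\mu)$ contains no s.c.c.\ of $\crit(A)$. If there is no such $\mu$, then $\mu_0=-\infty$ and $\thr(\mu_0)=\digr(A)$. The graph $\cH$ is the union of the s.c.c.'s of $\thr(\mu_0)$ that meet $\crit(A)$. Since $\crit(A)\subseteq\thr(\mu_0)$, these definitions give:
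\begin{equation}\label{e:threshold}
\parbox{0.8\textwidth}{every s.c.c.\ of $\cH$, and every s.c.c.\ of $\thr(\mu)$ with $\mu_0<\mu\le\lambda(A)$, contains a minimal cycle.}
\end{equation}

Adding a constant to all entries of $A$, or replacing $A$ by $D^-AD$, shifts the $(i,j)$ entries of both sides of \eqref{e:weak} by the same amount. When bounding $T_1(A,B)$ we may thus assume that $\lambda(A)=0$ and, if $A$ is irreducible, that $A$ is max-balanced.

\section{Walks of prescribed length through a cycle}\label{s:walks}

Here we prove the combinatorial statement on which everything else rests. Throughout the section:
\begin{itemize}
\item $\digr$ is a weighted $\gamma$-cyclic digraph with $d$ nodes and no cycle of positive weight, and $n=\lfloor d/\gamma\rfloor$;
\item $Z$ is a cycle of weight $0$ and length $\ell=\gamma h$;
\item $W$ is a walk from $i$ to $j$ that meets $Z$, and $t\equiv_\ell l(W)$.
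\end{itemize}
Call a walk $V$ from $i$ to $j$ \emph{good} if it meets $Z$, $p(V)\ge p(W)$ and $l(V)\equiv_\ell t$. We look for a good walk of length $t$.

Let $m$ be the least size of a class. Going round the classes from that of $i$, let $N$ be the first one of size $m$, reached after $a$ steps, $0\le a<\gamma$. A walk from $i$ is in $N$ exactly at the times $a,a+\gamma,a+2\gamma,\dots$. The $a$ classes before $N$ have more than $m$ nodes each, and $Z$ has $h$ nodes in $N$, so
\begin{equation}\label{e:class}
a+\gamma m\le d\qquad\text{and}\qquad h\le m\le n .
\end{equation}

\begin{lemma}\label{l:zerosum}
Any family of $h$ closed walks of $\digr$ has a nonempty subfamily whose total length is divisible by $\ell$.
\end{lemma}

\begin{proof}
The $h+1$ partial sums of the lengths, starting with $0$, are multiples of $\gamma$. Hence two of them agree modulo $\gamma h$.
\end{proof}

\subsection{The bound of Kim}

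\begin{lemma}\label{l:kim}
If $t\ge\kim(\gamma,\ell,d)$, there is a good walk of length $t$.
\end{lemma}

\begin{proof}
Consecutive visits of a good walk to a node $v$ delimit closed subwalks. If $v\in Z$ is visited more than $h$ times, Lemma~\ref{l:zerosum} lets us delete some of these subwalks and keep a good walk, since a visit to $v$ remains. The same holds if $v\notin Z$ is visited more than $h+1$ times: fix one visit to $Z$, and apply the lemma to $h$ subwalks that do not contain it.

Starting from $W$, we thus reach a good walk $V$ that visits each node of $Z$ at most $h$ times and each other node at most $h+1$ times. It visits $N$ at most $(h+1)m-h$ times, so by \eqref{e:class}
\[
l(V)<a+\gamma\big((h+1)m-h\big)=a+\gamma m+\ell(m-1)\le d+\ell(n-1)\le t+\ell .
\]
As $l(V)\equiv_\ell t$, we get $l(V)\le t$. Insert copies of $Z$ to reach length $t$.
\end{proof}

\subsection{The bound of Schwarz}

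\begin{lemma}\label{l:schwarz}
If $h=n\ge2$ and $t\ge\sch(\gamma,d)$, there is a good walk of length $t$.
\end{lemma}

\begin{proof}
By \eqref{e:class}, the class $N$ has $n$ nodes, all on $Z$, and $a\le d\rem\gamma$. After inserting a copy of $Z$, we may assume that $W$ visits $N$. Cut it at these visits:
\[
W=PX_1\cdots X_qP',\qquad l(P)=a,\quad l(X_k)=\gamma,\quad l(P')<\gamma .
\]
Let $\bar X_k$ be the path along $Z$, possibly of length $0$, from the end of $X_k$ back to its start, and let $c_k\le n$ be the number of its nodes in $N$. The closed walk $Y_k=X_k\bar X_k$ has length $\gamma c_k$. From $Y_1,\dots,Y_q$, discard nonempty subfamilies of total length divisible by $\ell$ for as long as possible, and let $J$ be the set of remaining indices. Then $c_k\le n-1$ for $k\in J$, and $|J|\le n-1$ by Lemma~\ref{l:zerosum}.

Define the integer $e$ by
\begin{equation}\label{e:e}
t=l(P)+l(P')+\gamma\Big(e+\sum_{k\in J}c_k\Big).
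\end{equation}
Since $t\ge\gamma\wiel(n)+l(P)$ and $l(P')<\gamma$, we have
\[
e+\sum_{k\in J}c_k\ \ge\ \wiel(n)=(n-2)(n-1)+n .
\]
Hence $e>0$, and $e+c_k\ge n$ for every $k\in J$. Let $Q$ be the walk of length $\gamma e$ along $Z$ that starts at the end of $P$. It contains $\min(e+1,n)$ of the $n$ nodes of $N$, while $Y_k$ contains $c_k\ge1$ of them. Therefore $Q$ meets $Y_k$ for every $k\in J$.

The walk $\bar X_q\cdots\bar X_1Q$ runs along $Z$ from the start of $P'$, and its length is
\[
\gamma\Big(e+\sum_{k=1}^qc_k-q\Big)\equiv_\ell\gamma\Big(e+\sum_{k\in J}c_k-q\Big)=t-l(W)\equiv_\ell0 .
\]
So it is closed and has weight $0$. This shows that $PQP'$ is a walk from $i$ to $j$ and that
\[
p(W)=p(PQP')+\sum_{k=1}^qp(Y_k)\le p(PQP')+\sum_{k\in J}p(Y_k).
\]
Inserting the $Y_k$ with $k\in J$ into $PQP'$ gives a good walk, of length $t$ by \eqref{e:e}.
\end{proof}

\begin{proposition}\label{p:walk}
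Let $\digr$, $Z$, $W$ and $t$ be as above. If $t\ge\beta(\gamma,\ell,d)$, then some walk of length $t$ from $i$ to $j$ meets $Z$ and has weight at least $p(W)$.
\end{proposition}

\begin{proof}
If $n=1$, then $\ell=\gamma$ and $\sch(\gamma,d)=d-\gamma=\kim(\gamma,\ell,d)$. If $n\ge2$, then $\sch(\gamma,d)=\gamma(n-1)(n-2)+d$, which is at least $\kim(\gamma,\ell,d)$ unless $h=n$. So Lemma~\ref{l:kim} or Lemma~\ref{l:schwarz} applies.
\end{proof}

\section{The case of Nachtigall and Hartmann-Arguelles expansions}\label{s:main}

We can now prove the main theorem, for both schemes together.

\begin{theorem}[{\cite[Theorems 3.2 and 5.3]{KMNS}}]\label{th:main}
Let $A\in\Rmax^{d\times d}$ be irreducible, let $\gamma$ be the cyclicity of $\digr(A)$ and let $\girth$ be the max-girth of $\crit(A)$. For $B=\bnacht$ and for $B=\bharg$,
\begin{itemize}
\item[{\rm(i)}] $T_1(A,B)\le\gamma\wiel\left(\lfloor d/\gamma\rfloor\right)+(d\rem\gamma)$;
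\item[{\rm(ii)}] $T_1(A,B)\le\girth\left(\lfloor d/\gamma\rfloor-2\right)+d$.
\end{itemize}
\end{theorem}

\begin{proof}
Assume that $A$ is max-balanced with $\lambda(A)=0$, and let $t\ge\beta(\gamma,\girth,d)$. Then $t\ge\beta(\gamma,l(Z),d)$ for every minimal cycle $Z$.

\smallskip
\textbf{Proof of $A^t\ge CS^tR\oplus B^t$.} Clearly $A^t\ge B^t$. Proposition~\ref{p:walk}, applied to the walk of Lemma~\ref{l:CSR}(ii), gives $A^t\ge CS^tR$.

\smallskip
\textbf{Proof of $A^t\le CS^tR\oplus B^t$.} As $A^0=B^0$, let $t\ge1$, and let $W$ be a walk of length $t$ from $i$ to $j$. If $W$ avoids $\cH$, then $p(W)\le(B^t)_{ij}$. If $W$ meets $\cH$, we claim that $p(W)\le(CS^tR)_{ij}$. For $\bnacht$ this is Lemma~\ref{l:CSR}(i).

For $\bharg$, let $\mu$ be the maximum of $\mu_0$ and of the arc weights of $W$, so that $-\infty<\mu\le0$. Either $\mu=\mu_0$, or $\mu>\mu_0$ and $W$ has an arc in $\thr(\mu)$. In both cases, by \eqref{e:threshold}, $W$ meets an s.c.c.\ $\cK$ of $\thr(\mu)$ that contains a minimal cycle $Z$. Give the arcs of $\digr(A)$ the truncated weights
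\[
p'(u,v)=\min(a_{uv}-\mu,\,0).
\]
They are nonpositive, they vanish on $\cK$, and $p'(W)=p(W)-t\mu$. Lemma~\ref{l:residue} and Proposition~\ref{p:walk}, applied with these weights, give a walk $V$ of length $t$ from $i$ to $j$ that meets $Z$ and has $p'(V)\ge p'(W)$. By Lemma~\ref{l:CSR}(i),
\[
p(W)=p'(W)+t\mu\le p'(V)+t\mu\le p(V)\le(CS^tR)_{ij}.\qedhere
\]
\end{proof}

\begin{remark}
Theorem 5.3 of~\cite{KMNS} is worded for any $B$ that satisfies a certain inequality involving the cycle removal threshold $T_{cr}$ of~\cite{wCSR}. That inequality bounds $T_1(A,B)$ by the maximum of $T_{cr}^{l(Z)}(A,Z)-l(Z)+1$ over the minimal cycles $Z$. This wording is covered too. The constructions of Section~\ref{s:walks} do not depend on the weights, and the arcs of the resulting walk, counted with multiplicity, are those of $W$, plus copies of $Z$, minus cycles. Taking the least admissible $t$ gives $T_{cr}^{l(Z)}(A,Z)-l(Z)+1\le\beta(\gamma,l(Z),d)$.
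\end{remark}

\section{Further bounds for $T_1(A,B)$}\label{s:further}

This section is not needed for Theorem~\ref{th:main}. It shows that each of the other two theorems of~\cite{KMNS} on $T_1(A,B)$ follows from one more application of Proposition~\ref{p:walk}.

\subsection{Bounds in terms of the factor rank}

The \emph{factor rank} of $A$ is the least $r$ such that $A=UL$ with $U\in\Rmax^{d\times r}$ and $L\in\Rmax^{r\times d}$. As in \cite{GKP,CritCol,KMNS}, we pass to the $r\times r$ matrix $\check A=LU$.

\begin{theorem}[{\cite[Theorem 3.4]{KMNS}}]\label{th:rank}
Let $A$ have factor rank $r$ and let $\digr(A)$ be $\gamma$-cyclic. Then
\[
T_1(A,\bnacht)\le\min\big(\sch(\gamma,r),\kim(\gamma,\girth,r)\big)+1 .
\]
In particular, taking $\gamma=1$, the bounds $\wiel(r)+1$ and $\DM(\girth,r)+1$ hold whether or not $A$ is irreducible.
\end{theorem}

\begin{proof}
Assume $\lambda(A)=0$. Regrouping the entries of $L$ and $U$ along a closed walk of $\digr(\check A)$ gives a closed walk of $\digr(A)$ that is at least as heavy, so $\digr(\check A)$ has no positive cycle. It is also $\gamma$-cyclic. Indeed, by the minimality of $r$, for each $k$ there are $u,v$ with $U_{uk}$ and $L_{kv}$ finite, and every such pair $(u,v)$ is an arc. So all these $u$ lie in one class, whose index we assign to $k$, and all these $v$ lie in the next one.

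Colour each arc $(u,v)$ of $\digr(A)$ by an index $k$ with $a_{uv}=U_{uk}+L_{kv}$. The colours along a walk $W$ of positive length from $i$ to $j$ form a walk $\check W$ of length $l(W)-1$ in $\digr(\check A)$, say from $k$ to $k'$, and
\begin{equation}\label{e:colour}
p(W)\le U_{ik}+p(\check W)+L_{k'j}.
\end{equation}
Likewise, the colours round a minimal cycle $Z$ form a closed walk $\check Z$ of length $l(Z)$, whose weight is nonnegative and hence $0$. It is a cycle (compare \cite[Lemma 4.10]{KMNS}). For if two arcs $(u,v)$ and $(u',v')$ of $Z$ had the same colour, then $a_{uv'}+a_{u'v}\ge a_{uv}+a_{u'v'}$, and exchanging their heads would split $Z$ into two shorter critical cycles. In particular, $\girth$ is a cycle length of $\digr(\check A)$, so that $\beta(\gamma,l(Z),r)\le\beta(\gamma,\girth,r)$.

Let $t\ge\beta(\gamma,\girth,r)+1$. We have $\bnacht^t\le A^t\le CS^tR\oplus\bnacht^t$ by Lemma~\ref{l:CSR}(i), so it remains to prove $CS^tR\le A^t$. For a finite entry $(CS^tR)_{ij}$, take $W$ and $Z$ from Lemma~\ref{l:CSR}(ii). Then $\check W$ meets $\check Z$ and $l(\check W)\equiv_{l(Z)}t-1$, so Proposition~\ref{p:walk} gives $p(\check W)\le(\check A^{t-1})_{kk'}$. By \eqref{e:colour}, $p(W)\le(U\check A^{t-1}L)_{ij}=(A^t)_{ij}$.
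\end{proof}

\begin{example}
Theorem~\ref{th:rank} is false for $\bharg$. The matrix
\[
A=\begin{pmatrix}
0&-\infty&-1&-\infty\\
-1&-\infty&-2&-\infty\\
-\infty&-1&-\infty&-1\\
-\infty&-1&-\infty&-1
\end{pmatrix}
\]
has $r=2$ and $\gamma=\girth=1$, its critical graph being the loop at node $1$. Both bounds equal $3$. All arcs of the cycle $1\,3\,4\,2\,1$ have the greatest off-diagonal weight $-1$, so $A$ is max-balanced and every $\thr(\mu)$ with $\mu\le0$ is strongly connected. Hence $\bharg$ has no finite entry. But $(A^3)_{44}\ge-3$ and $(CS^3R)_{44}=-4$, so $T_1(A,\bharg)\ge4$.
\end{example}

\subsection{The case of the Cycle Threshold scheme}

As in~\cite{wCSR}, we move an optimal walk towards the critical graph one cycle at a time. For $\lfloor d/\gamma\rfloor\ge2$ the bound below equals the bound $\gamma(\lfloor d/\gamma\rfloor-1)^2+d+\gamma$ of \cite[Theorem 5.5]{KMNS}, and otherwise it is smaller by $\gamma$.

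\begin{theorem}\label{th:CT}
If $A\in\Rmax^{d\times d}$ is irreducible and $\digr(A)$ has cyclicity $\gamma$, then $T_1(A,\bct)\le\gamma\wiel(\lfloor d/\gamma\rfloor)+d$.
\end{theorem}

\begin{proof}
Assume $\lambda(A)=0$ and let $t$ be at least the stated bound, so that $t-l(Z)\ge\sch(\gamma,d)$ for every cycle $Z$. We have $A^t\ge\bct^t$, and $A^t\ge CS^tR$ by Theorem~\ref{th:main}. Fix a finite entry $(A^t)_{ij}$, call a walk of length $t$ from $i$ to $j$ \emph{optimal} if it has that weight, and let $X$ be the set of nodes on optimal walks. If $X$ avoids $\cH$, then $(A^t)_{ij}=(\bct^t)_{ij}$. Otherwise, by Lemma~\ref{l:CSR}(i), it suffices to find a critical node in $X$.

Let $\mu\ge\mu_0$ be the greatest mean of a cycle meeting $X$, and let $Z$ be any cycle of mean $\mu$ that meets an optimal walk $W$. Keep only the arcs of $W$ and $Z$, and subtract $\mu$ from their weights. Every remaining cycle meets $X$, so none is positive. Apply Proposition~\ref{p:walk} with length $t-l(Z)$ and insert a copy of $Z$. The result is an optimal walk, so all nodes of $Z$ are in $X$. Thus $X$ contains all nodes of each s.c.c.\ of $\thr(\mu)$ that it meets. As $X$ meets both $\thr(\mu)$ and $\cH$, it contains a critical node by \eqref{e:threshold}.
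\end{proof}

\end{document}
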